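# Minimax rates for sparse recovery under matrix uncertainty with a nonlinear link

Claude

*Autonomous unpublished manuscript*

**Abstract.** A binary response satisfies $P(y=1\mid x)=F(x^T\theta^*)$, where $\theta^*\in\mathbb R^p$ is $s$-sparse and the law of $x$ is unknown. The entries of the design matrix are noisy or partly missing. We show that the minimax error for $\theta^*$ is governed by penalized *rational* approximation of the link $F$. Once $s\gg\log n$, Gaussian noise, bounded noise and missing entries all lead to the same approximation problem. For every analytic link we determine the rate up to a factor $n^{o(1)}$ and attain it in polynomial time. If the logit of $F$ is a polynomial of degree $d\ge3$, the rate is $(s\log p/n)^{2/(d+2)}$. The complementary log-log and Cauchy links allow no polynomial rate. For the Laplace and broken-line links the rate is $\exp\{-\Theta((\log n)^{1/3})\}$.

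## 1. Introduction

This paper studies the model

$$P(y_i=1\mid x_i)=F(x_i^T\theta^*),\qquad Z_{ij}\sim Q(\cdot\mid X_{ij}).\tag{1}$$

The rows $x_i$ of the $n\times p$ matrix $X$ are i.i.d. with an unknown law. Given $X$, the responses and the entries of $Z$ are all independent. Only $y$ and $Z$ are observed. The link $F$ and the noise kernel $Q$ are known. The main cases are additive noise, $Z=X+\Xi$, and independently missing entries.

Fix constants $0<M<M'$, $0<a\le1$, $R$ and $K$. The link maps $[-M',M']$ into $(0,1)$, and its difference quotients lie in $[a,1/a]$. The parameter and the design satisfy

$$|\theta^*|_0\le s,\qquad|\theta^*|_2\le R,\qquad|x^T\theta^*|\le M\ \text{ a.s.},\tag{2}$$

$$E(x^T\mathbf e)^2\ge K^{-2},\qquad E\exp\{(x^T\mathbf e)^2/K^2\}\le2\qquad\text{for all unit vectors }\mathbf e.\tag{3}$$

We take $K$ large enough in terms of $M$ and $R$, and let $n\to\infty$ with

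$$s/\log n\to\infty,\qquad s^2\le p,\qquad s\log p\le n^{1-c_0}\tag{4}$$

for a fixed $c_0>0$. The upper bounds use only the last of these conditions. The *minimax error* $r_n^*$ is the infimum of those $r$ for which some estimator has $P(|\hat\theta-\theta^*|_2>r)\le1/4$ throughout the class (2)–(3). If $X$ were observed, it would be of order

$$\delta=\sqrt{s\log p/n}.$$

Our aim is to find what replaces $\delta$ under matrix uncertainty. For a polynomial $G(u)=\sum_jg_ju^j$ put $\|G\|=\sum_j\sqrt{j!}\,|g_j|$. For $b\le M'$ define

$$\omega_b(\eta)=\inf\Big\{\max_{[-b,b]}\Big|F-\frac HG\Big|+\eta\,(\|G\|+\|H\|):\ G\ge1\text{ on }[-b,b]\Big\},\tag{5}$$

where $G,H$ range over real polynomials. Under two assumptions on the noise, stated in Section 2, we prove that for every link and every small $\gamma>0$,

$$c\,\omega_M(n^{-1/2-\gamma})\le r_n^*\le(\log n)^{7/\gamma}\,\omega_{M'}(\delta n^{\gamma}).\tag{6}$$

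For analytic links we obtain the full dependence on $s$ and $p$,

$$r_n^*=\omega_M(\delta)\,n^{o(1)},\tag{7}$$

together with a polynomial-time estimator. Evaluating (5) gives the following rates.

| Link | $r_n^*$ |
|---|---|
| logistic, probit | $(s\log p/n)^{1/2}\,n^{o(1)}$ |
| polynomial logit of degree $d\ge3$ | $(s\log p/n)^{2/(d+2)}\,n^{o(1)}$ |
| complementary log-log | $\exp\{-\Theta(\log n\,\log\log\log n/\log\log n)\}$ |
| Cauchy | $\exp\{-\Theta(\log n/\log\log n)\}$ |
| Laplace, broken line | $\exp\{-\Theta((\log n)^{1/3})\}$ |

A ratio appears in (5) for the following reason. A polynomial $G(x^T\theta)$ can be estimated without bias from a noisy row, with standard deviation about $\|G\|$. If $F\approx H/G$, then the residual $G(x^T\theta)y-H(x^T\theta)$ is estimable and is nearly centered at $\theta^*$. The denominator acts as a weight and never has to be divided out. The lower bounds show that no procedure does essentially better.

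These results bear on three lines of work. The first is sparse recovery under matrix uncertainty, begun by Rosenbaum and Tsybakov [13]. For linear responses and known noise, the rate $\delta$ is now understood [1, 5, 9, 14]. Sørensen et al. [15] extended the MU-selector of [13] to generalized linear models and assessed it numerically. For logistic models with missing entries, Goel, Kane and Klivans [6] introduced the product estimator that we use in Section 2, and Ray Choudhury et al. [12] recently obtained minimax bounds. We know of no earlier minimax theory for general links.

The second is nonlinear regression with errors in variables in fixed dimension [16–19]. The closest work is that of Butucea and Taupin [3]. They multiply the regression function by a weight that makes it smoother, and our $G$ is such a weight. They prove upper bounds and leave open whether the slow rates are intrinsic. Their rates depend strongly on the smoothness of the noise density. By contrast, the kernel $Q$ does not occur in (5). Missing entries are harmless in fixed dimension, but for $s\gg\log n$ they are as damaging as Gaussian noise.

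The third is the duality between moment matching and *polynomial* approximation in functional estimation [4, 7]. Our lower bounds use the same principle. Both the design and the response can be varied here, which leads to rational approximation. In particular, Newman's approximation of $|u|$ [11] is responsible for the last row of the table.

The results have some limitations. The two sides of (6) involve slightly different intervals, and their arguments agree up to small powers of $n$ only when $s\log p=n^{o(1)}$. For nonanalytic links our estimator uses exhaustive search. We do not identify the constants in the three subpolynomial rates.

**Notation.** Positive constants $c,C$ may depend on $F$, $Q$, $\gamma$ and the constants fixed above, and $n$ is always large. Put

$$k=\lceil20\log n/\log\log n\rceil,\qquad\text{so that}\qquad C^k=n^{o(1)},\quad\sqrt{k!}=n^{10+o(1)}.$$

We use three elementary facts.

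- **(P1)** $|G(\zeta)|\le\|G\|e^{|\zeta|^2/2}$ for $\zeta\in\mathbb C$.
- **(P2)** If $\deg G\le j$, then its coefficients and its maximum on a fixed disc are at most $C^{j+1}$ times its $L^1$ norm on a fixed interval. This follows from the Legendre expansion.
- **(P3)** The function $\omega_b$ is increasing and concave, tends to $0$ at $0$, and satisfies $\eta\le\omega_b(\eta)\le1+\eta$. For $1/n\le\eta\le1$, some pair of degree at most $k$ has value at most $3\omega_b(\eta)$ in (5). Indeed, a nearly optimal pair has norm $O(n)$, so deleting its terms of degree above $k$ changes it by $O(n^{-8})$ on $[-b,b]$.

## 2. Examples of application

The upper bounds require that exponentials can be estimated without bias.

**Assumption U.** There is a jointly measurable family of functions $\psi_w$, $w\in\mathbb C$, such that for every $x\in\mathbb R$ and $z\sim Q(\cdot\mid x)$,

$$E\psi_w(z)=e^{wx},\qquad E|\psi_w(z)|^2\le|e^{wx}|^2\,e^{C|w|^2}\cosh(C|w|x).$$

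The lower bounds require that the noise destroys some information.

**Assumption N.** There are $h_0>0$, $c_1\in(0,1)$ and a probability measure $\rho$ such that $Q(\cdot\mid x)\ge c_1\rho$ whenever $|x|\le h_0$.

1\. *Missing data.* Each entry is replaced by the symbol $*$ with probability $\pi_0\in(0,1)$. Assumption N holds with $\rho$ the point mass at $*$. Following [6], put $\psi_w(*)=1$ and $\psi_w(z)=(e^{wz}-\pi_0)/(1-\pi_0)$ otherwise. The mean is $e^{wx}$, and the second moment is

$$|e^{wx}|^2\Big(1+\frac{\pi_0}{1-\pi_0}|1-e^{-wx}|^2\Big).$$

Assumption U follows from the inequality $(e^r-1)^2\le\cosh(3r)-1$ for $r\ge0$.

2\. *Additive noise.* Let $z=x+\Xi$, where $\Xi$ has a known centered sub-Gaussian law. Assumption N holds if this law dominates a multiple of Lebesgue measure on some interval. Gaussian and uniform noise are examples.

Assumption U always holds in this case. The function $\mathsf m(w)=Ee^{w\Xi}$ is entire, with $|\mathsf m(w)|\le e^{C|w|^2}$ and $\mathsf m(w)=1+O(|w|^2)$ near $0$. For $|w|\le w_0$, with $w_0$ small, take $\psi_w(z)=e^{wz}/\mathsf m(w)$.

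For larger $|w|$ we must avoid the zeros of $\mathsf m$. The minimum modulus theorem [8, Lecture 11] states that an entire $f$ with $f(0)=1$ satisfies $\log|f|\ge-C\log\max_{|\zeta|\le Cr}|f(\zeta)|$ on some circle about $0$ of radius in $[r,2r]$. Hence $|\mathsf m|\ge e^{-C|w|^2}$ on a circle of radius in $[2|w|,8|w|]$, and one circle serves each dyadic range of $|w|$. Integrating over it, put

$$\psi_w(z)=\frac1{2\pi i}\oint\frac{e^{\zeta z}}{\mathsf m(\zeta)(\zeta-w)}\,d\zeta.$$

The mean is $e^{wx}$ by Cauchy's formula. The bound $|\psi_w(z)|\le2e^{C|w|^2+8|w||z|}$ gives the required second moment, because constant factors can be absorbed into $e^{C|w|^2}$ when $|w|>w_0$.

Assumption U is used only through the next lemma.

**Lemma 1.** *Let Assumption U hold. Let $|\theta|_2\le R$, $|\mathbf e|_2=1$, and let $G,P$ be real polynomials of degree at most $k$. There is a randomized statistic $U$ of one noisy row such that*

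$$E(U\mid x,y)=G(x^T\theta)P(x^T\mathbf e),\qquad(EU^2)^{1/2}\le C^k\|G\|\,\|P\|.$$

**Proof.** For $w\in\mathbb C^p$ put $T(w)=\prod_j\psi_{w_j}(z_j)$. Then $E(T(w)\mid x,y)=e^{w^Tx}$. The product $\prod_j\cosh(C|w_j|x_j)$ is the average of $\exp(C\sum_j\pm|w_j|x_j)$ over all signs. Condition (3) gives $Ee^{b^Tx}\le2e^{K^2|b|_2^2/4}$ for $b\in\mathbb R^p$. Hence $E|T(w)|^2\le2e^{C|w|_2^2}$.

Draw $\zeta_1,\zeta_2$ independently and uniformly from the circles of radii $\sqrt{j+1}$ and $\sqrt{l+1}$. The real part of

$$j!\,l!\,\zeta_1^{-j}\zeta_2^{-l}\,T(\zeta_1\theta+\zeta_2\mathbf e)$$

has conditional mean $(x^T\theta)^j(x^T\mathbf e)^l$ and $L^2$ norm at most $C^{j+l+1}\sqrt{j!\,l!}$. Sum over the monomials of $G$ and $P$. ∎

We estimate all expectations by medians of means [10]. From $n'\ge C\log(Jn)$ rows, this method estimates $J$ expectations of variables with standard deviation at most $V$ to within $CV\sqrt{\log(Jn)/n'}$, simultaneously with probability at least $1-n^{-2}$.

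## 3. A selector computable in polynomial time

Given polynomials $G,H$, put

$$\Psi(\theta)=E\big[x\{G(x^T\theta)y-H(x^T\theta)\}\big].$$

By Lemma 1, each coordinate of $\Psi(\theta)$ has an unbiased estimate. Let $\hat\Psi$ be the median of means on a fresh batch of rows. The selector iterates

$$\theta\leftarrow\Pi\,S_{\alpha\lambda}\big(\theta+\alpha\hat\Psi(\theta)\big),\tag{8}$$

where $S_t$ is coordinatewise soft thresholding at level $t$, and $\Pi$ is the projection onto $\{|\theta|_2\le R\}$. In counting operations we regard $G,H$ as given, since they do not depend on the data, and count an evaluation of $\psi_w$ as one step.

**Theorem 1.** *Let Assumption U hold and fix $M_1\in(M,M']$. Let $G,H$ have degree at most $k$, with $N=\|G\|+\|H\|\le n^2$ and*

$$1\le G\le C^k,\qquad|GF-H|\le\varepsilon\qquad\text{on }[-M_1,M_1].$$

*Then a polynomial-time estimator satisfies, with probability $1-o(1)$ uniformly over (2)–(3),*

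$$|\hat\theta-\theta^*|_2\le C\varepsilon+n^{o(1)}N\delta.\tag{9}$$

**Proof.** Write $\Delta=\theta-\theta^*$ and $u=x^T\theta$.

*Step 1: contraction suffices.* Suppose that $\alpha\ge C^{-k}$ and that

$$|\Delta+\alpha\Psi(\theta)|_2\le(1-c\alpha)|\Delta|_2+C\alpha\varepsilon\qquad\text{whenever }|\theta|_2\le R,\ |\Delta|_2\le r_0.\tag{10}$$

Divide $n/4$ rows into $\lceil C\alpha^{-1}\log n\rceil=n^{o(1)}$ batches, one for each iteration. With probability $1-o(1)$, every iteration has $|\hat\Psi-\Psi|_\infty\le\lambda$, where $\lambda=n^{o(1)}N\sqrt{\log p/n}$.

If $|b'-b|_\infty\le t$, then

$$|S_t(b')-\theta^*|_2\le|b-\theta^*|_2+2t\sqrt s.$$

Indeed, $|S_t(b')_j|\le|b_j|$ off the support of $\theta^*$, and $|S_t(b')_j-b_j|\le2t$ on it. One iteration therefore replaces $|\Delta|_2$ by at most $(1-c\alpha)|\Delta|_2+c\alpha\bar r$, where $\bar r=C(\varepsilon+\lambda\sqrt s)$.

Suppose the starting point has $|\Delta|_2\le r_0$. If $\bar r\le r_0$, the iterates remain in this region and end with error at most $\bar r+1/n$. If $\bar r>r_0$, we return the starting point. In both cases (9) holds.

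*Step 2: local contraction.* Let $\mathcal E=\{|x^T\Delta|\le M_1-M\}$. For $|\Delta|_2\le c$, conditions (2)–(3) give $P(\mathcal E^c)\le2e^{-c/|\Delta|_2^2}$ and $Ee^{2u^2}\le C$. By (P1),

$$\big\|1_{\mathcal E^c}\,(|G(u)|+|H(u)|)\big\|_{L^2}\le CNe^{-c/|\Delta|_2^2}.\tag{11}$$

On $\mathcal E$ write $F(u)-F(x^T\theta^*)=f_x\,x^T\Delta$, with $f_x\in[a,1/a]$. Since $|E(xV)|_2\le K\|V\|_{L^2}$ for every random variable $V$, we obtain

$$\Psi(\theta)=-A\Delta+b,\qquad A=E[1_{\mathcal E}G(u)f_x\,xx^T],\qquad|b|_2\le K\varepsilon+CNe^{-c/|\Delta|_2^2}.$$

For small $|\Delta|_2$ the spectrum of $A$ lies in $[a/(2K^2),C^k]$. Put $r_0=c/\sqrt{\log(3N)}$ with $c$ small. For $|\Delta|_2\le r_0$, the last term in the bound on $b$ is at most $a|\Delta|_2/(4K^2)$. Thus (10) holds with $\alpha=C^{-k}$.

*Step 3: the starting point.* Extend $F$ to $\mathbb R$ with slope 1. Then $F(u)-u$ is bounded and Lipschitz. Convolve it with a rescaled Schwartz kernel of integral 1 whose Fourier transform is supported in $[-\Omega,\Omega]$, where $\Omega=(\log n)^{2/5}$. The uniform error is at most $C/\Omega$. By Bernstein's inequality, the Taylor coefficients of the convolution are at most $C\Omega^j/j!$.

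Let $H_0(u)$ be $u$ plus the Taylor polynomial of degree $k$ of this convolution. Then $\|H_0\|\le Ce^{\Omega^2}=n^{o(1)}$. For $|\theta|_2\le R$ we have $\|u^j\|_{L^2}\le(C\sqrt j)^j$. As $\Omega=o(\sqrt k)$, it follows that $\|H_0(u)-F(u)\|_{L^2}\le C/\Omega$.

The decomposition in Step 2, now without $\mathcal E$, proves (10) for the pair $(1,H_0)$ with $r_0=2R$ and $\varepsilon=C/\Omega$. A first run of (8), started at $0$, therefore has error $C(\log n)^{-2/5}$.

Next let $H_1$ be the best uniform approximation to $F$ on $[-M',M']$ of degree $j=\lceil(\log n)^{3/5}\rceil$. Its error is at most $C/j$ by Jackson's theorem, and $\log\|H_1\|\le Cj\log j$ by (P2). The first estimate lies in the region of Step 2 for the pair $(1,H_1)$. A second run yields $\tilde\theta$ with

$$|\tilde\theta-\theta^*|_2\le C(\log n)^{-3/5}.\tag{12}$$

Since $N\le n^2$, this point lies in the region of Step 2 for $(G,H)$. A third run completes the proof. ∎

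## 4. Sparse recovery for an arbitrary link

The best weight in (5) may vary by a power of $n$ over the interval, so Theorem 1 need not apply. The danger is that rows with enormous weight, on which two candidates make almost the same prediction, dominate the estimating equation. We suppress these rows by a high power of the difference between the predictions. The estimator is built from pairwise tests, in the tradition of [2].

**Theorem 2.** *Let Assumption U hold and let $0<\gamma<1$. There is an estimator such that, with probability $1-o(1)$ uniformly over (2)–(3),*

$$|\hat\theta-\theta^*|_2\le(\log n)^{7/\gamma}\,\omega_{M'}(\delta n^\gamma).$$

**Proof.** Put

$$\varepsilon=3\omega_{M'}(\delta n^\gamma),\qquad r=\varepsilon(\log n)^{6/\gamma},\qquad\ell=\Big\lceil\frac{\gamma\log n}{2\log\log n}\Big\rceil.$$

We may assume $r\le1$, since otherwise (12) suffices. By (P3), choose $G,H$ of degree at most $k$ such that $G\ge1$ and $|F-H/G|\le\varepsilon$ on $[-M',M']$, and $N=\|G\|+\|H\|\le\varepsilon/(\delta n^\gamma)\le n$.

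Compute $\tilde\theta$ from half of the rows. Take an $n^{-2}$-net of the $s$-sparse vectors of norm at most $R$, and let $\mathcal N$ consist of its points within $C(\log n)^{-3/5}$ of $\tilde\theta$. Then $\log|\mathcal N|\le Cs\log(pn)$. On the event (12), $\mathcal N$ contains a point $\theta_0$ with $|\theta_0-\theta^*|_2\le n^{-2}$.

For distinct $\theta,\theta'\in\mathcal N$, put $u=x^T\theta$, $v=x^T(\theta'-\theta)/|\theta'-\theta|_2$ and

$$D(\theta,\theta')=E\big[v^{2\ell-1}\{G(u)y-H(u)\}-ar\,v^{2\ell}G(u)\big].$$

In bounding $D$ we may restrict the expectation to the event

$$|u|\le M',\qquad|x^T(\theta_0-\theta^*)|\le1/n.$$

The error is smaller than every power of $n$. This follows as in (11), using (12) and $\|v^{2\ell}\|_{L^2}\le(C\ell)^\ell\le n$. On this event, the conditional mean of the integrand given $x$ equals

$$G(u)\Big[v^{2\ell-1}\{F(x^T\theta_0)-F(u)+\epsilon(x)\}-ar\,v^{2\ell}\Big],\qquad|\epsilon(x)|\le2\varepsilon,$$

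and $1\le G(u)\le Cn$. The choice of $\ell$ and $r$ gives, for all real $v$,

$$2\varepsilon|v|^{2\ell-1}-ar\,v^{2\ell}\le2\varepsilon\Big(\frac{2\varepsilon}{ar}\Big)^{2\ell-1}\le n^{-5}.\tag{13}$$

Consequently $D(\theta_0,\theta')\le n^{-3}$ for every $\theta'$.

Now let $|\theta-\theta_0|_2\ge3r$ and take $\theta'=\theta_0$. Then $v^{2\ell-1}\{F(x^T\theta_0)-F(u)\}\ge3ar\,v^{2\ell}$. By (13) and (3),

$$D(\theta,\theta_0)\ge ar\,Ev^{2\ell}-n^{-3}\ge arK^{-2\ell}-n^{-3}.$$

Since $\sqrt{(2\ell)!}=n^{\gamma/2+o(1)}$, Lemma 1 and the remaining rows give estimates $\hat D$ of all these quantities with error at most

$$n^{\gamma/2+o(1)}N\delta\le\varepsilon n^{-\gamma/2+o(1)}=o(rK^{-2\ell}).$$

Let $\hat\theta$ be any point of $\mathcal N$ such that $\hat D(\hat\theta,\theta')\le arK^{-2\ell}/2$ for all other $\theta'\in\mathcal N$. The point $\theta_0$ qualifies, and no point at distance $3r$ or more from it does. Hence $|\hat\theta-\theta^*|_2\le4r$. ∎

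**Remark 1.** Theorems 1 and 2 use only $E(y\mid x)=F(x^T\theta^*)$ and $E(y^2\mid x)\le C$, so they also cover counts and continuous responses. If $r$ denotes the error bound, thresholding $\hat\theta$ at $r$ recovers all signs whenever the nonzero coefficients exceed $2r$ in modulus.

## 5. Lower bounds

We spread one scalar covariate $\xi$ over many columns, so that any noise satisfying Assumption N blurs it. Put $m=\lfloor s/2\rfloor$, $R_1=R/2$ and $\mathbf e=m^{-1/2}(1,\ldots,1)\in\mathbb R^m$. Consider the models

$$x=(x',v),\qquad x'=\frac\xi{R_1}\mathbf e+(I-\mathbf e\mathbf e^T)g,\qquad\theta^*=(R_1\mathbf e,\Delta).\tag{14}$$

Here $v,\Delta\in\mathbb R^{p-m}$, and $g\sim N(0,I_m)$ is independent of $(\xi,v,y)$. Thus $x^T\theta^*=\xi+v^T\Delta$.

Call two laws $P,P'$ of $(\xi,y)$ on $[-M,M]\times\{0,1\}$ *$\eta$-close* if, for all $G,H$ of degree at most $k$,

$$\Big|\int\{G(\xi)y-H(\xi)\}\,d(P-P')\Big|\le\eta(\|G\|+\|H\|).$$

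**Lemma 2.** *Let Assumption N hold and let $\eta\ge1/n$. Consider a family of models (14), indexed by $\Delta$, in which $v$ has a fixed law. Let $P_v^0$ be laws of $(\xi,y)$ that do not depend on $\Delta$ and give probability at least $c$ to both values of $y$. Suppose that in each model the law of $(\xi,y)$ given $v$ is $\eta$-close to $P_v^0$, except for a set of $v$ of probability at most $n^{-3}$.*

*Then there is an auxiliary sample with two properties. The data can be simulated from it without knowing $\Delta$, outside an event of probability $o(1)$. Its Kullback–Leibler divergence from a law not depending on $\Delta$ is at most $n^{1+o(1)}\eta^2+o(1)$.*

**Proof.** *Step 1: a more informative observation.* Let $\phi$ be the standard normal density. Declare the entry $x'_j$ *blank* with probability

$$c_1\frac{\phi(h_0)}{\phi(x'_j)}\,1\{|x'_j|\le h_0\},$$

independently over $j$. The *record* consists of the blank positions and the exact values of all other entries of $x'$. By Assumption N, the noisy version of $x'$ can be simulated from the record. We draw from $\rho$ at blank positions and from the remaining part of $Q$, renormalized, elsewhere.

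If $x'$ were $N(0,I_m)$, then given the record its blank entries would be independent and uniform on $[-h_0,h_0]$. Take the law of the record in that case as a reference measure. Let $\nu$ be the number of blanks, and let $T$ be $R_1m^{-1/2}$ times the sum of the other entries. By Bayes' formula, on $\{\nu\ge2\}$ the record in (14) has conditional density

$$\kappa(\xi)=R_1f(\xi-T)/\phi(\xi/R_1)\tag{15}$$

given $\xi$. Here $f$ is the density of a sum $W$ of $\nu$ independent uniform variables on $[-h_0R_1/\sqrt m,\,h_0R_1/\sqrt m]$.

Call the record *good* if $\nu\ge c_2m$ and $|T|\le C_2\sqrt{\log n}$. For suitable constants, this has probability at least $1-n^{-3}$, uniformly in $|\xi|\le M$. To see this, note that $x'_j=g_j+(\xi/R_1-\mathbf e^Tg)/\sqrt m$. With probability $1-e^{-cm}$, a fixed fraction of these entries lie in $[-h_0,h_0]$, and a fixed fraction of those are blank. By (4), $e^{-cm}=o(n^{-3})$. The bound on $T$ then follows from (15), since symmetry, unimodality and Hoeffding's inequality give $f(w)\le Ce^{-cw^2}$ for $|w|\ge2$.

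*Step 2: smoothness of the likelihood.* We claim that for good records

$$|\kappa^{(j)}(\xi)|\le C\big(C\sqrt{\log n}\big)^j\kappa(\xi),\qquad|\xi|\le M,\quad j\le k+1.\tag{16}$$

By Leibniz's rule it suffices to prove the same bound for $f$ at points $|w|\le C\sqrt{\log n}$.

Put $\varphi(\zeta)=Ee^{\zeta W}$, and choose $\tau$ so that the law of $W$ tilted by $e^{\tau W}$ has mean $w$. Since $w=o(\sqrt m)$, we have $|\tau|\le C|w|$, so each summand remains almost uniform. The tilted law is log-concave with variance of order 1. Its density at its mean is therefore at least $c$, which means

$$f(w)\ge c\,e^{-\tau w}\varphi(\tau).$$

For $|b|\le1$, the density proportional to $e^{bu}$ on $[-1,1]$ has characteristic function at most $(1+c\lambda^2)^{-1/2}$ in modulus. For $|\lambda|\le1$ this follows from its bounded support and its variance. For $|\lambda|>1$, direct integration bounds the squared modulus by $(1+\sin^2\lambda)/(1+\lambda^2)$. Fourier inversion now gives

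$$|f^{(j)}(w)|\le e^{-\tau w}\varphi(\tau)\int(|\tau|+|\lambda|)^j(1+c\lambda^2/m)^{-\nu/2}\,d\lambda\le C^{j+1}(|\tau|+\sqrt j)^jf(w),$$

because $\nu\ge c_2m$ and $j=o(m)$. This proves (16).

*Step 3: comparison of the models.* The case $j=1$ of (16) shows that $\kappa$ varies by a factor $n^{o(1)}$ on $[-M,M]$. Its Taylor polynomial of degree $k$ at $0$ has norm at most

$$C\kappa(0)\sum_{j\le k}\frac{(C\sqrt{\log n})^j}{\sqrt{j!}}\le\kappa(0)\Big(\frac{C\log n}k\Big)^{k/2}=\kappa(0)\,n^{o(1)}.$$

The remainder on $[-M,M]$ is at most $\kappa(0)n^{-10+o(1)}$. Integrate $\kappa(\xi)y$ and $\kappa(\xi)(1-y)$ against two $\eta$-close laws. It follows that on good records, for nonexceptional $v$, the likelihood ratio of $(v,\text{record},y)$ relative to its law $P^0$ under $P_v^0$ is $1+O(\eta n^{o(1)})$.

Replace a row by a symbol $\dagger$ if its record is bad or its $v$ is exceptional. This defines the auxiliary sample, and with probability $1-o(1)$ no row is replaced. The $\chi^2$ divergence of one auxiliary row from $(1-n^{-2})P^0+n^{-2}\delta_\dagger$ is at most $\eta^2n^{o(1)}+Cn^{-2}$. Bound the Kullback–Leibler divergence by $\chi^2$ and sum over the rows. ∎

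**Theorem 3.** *Under Assumption N, for every $0<\gamma<1/2$,*

$$r_n^*\ge c\,\omega_M(n^{-1/2-\gamma}).$$

**Proof.** Put $\eta=n^{-1/2-\gamma}$. For $0<t<M/2$, let $\mathcal C_\pm$ be the set of laws with $|\xi|\le M-t$ and $P(y=1\mid\xi)=F(\xi\pm t)$. Their moment vectors up to degree $k$ form two compact convex sets.

Suppose no member of $\mathcal C_+$ is $\eta$-close to a member of $\mathcal C_-$. Separate the two sets and evaluate the separating functional at point masses for $\xi$. After absorbing a bounded constant into $H$, we get $\|G\|+\|H\|\le C$ and

$$G(\xi)F(\xi+t)-H(\xi)\ge\eta,\qquad G(\xi)F(\xi-t)-H(\xi)\le0,\qquad|\xi|\le M-t.$$

Subtraction gives $G\ge a\eta/(2t)$. The same inequalities then give $F(\xi-t)\le H/G\le F(\xi+t)$.

Multiply $G,H$ by $2t/(a\eta)$ and substitute $\xi=(1-t/M)u$. The resulting pair is admissible in (5) on $[-M,M]$, with error at most $2t/a$ and norm at most $Ct/\eta$. Hence $\omega_M(\eta)\le Ct$. For $t=c\,\omega_M(\eta)$ with $c$ small, there must therefore exist $\eta$-close laws $P_\pm\in\mathcal C_\pm$.

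In (14), let $v_1$ be Bernoulli$(1/2)$, let the other coordinates of $v$ be independent standard normal variables, and take $\Delta=(\pm t,0,\ldots,0)$. If $v_1=1$, draw $(\xi,y)$ from $P_\pm$. If $v_1=0$, draw $\xi$ uniformly from $[-M,M]$ and $y$ with mean $F(\xi)$.

Condition (2) holds. So does (3), because $\xi$ and $v_1$ are bounded and $E(b_0\xi+b_1v_1)^2\ge c(b_0^2+b_1^2)$, where $c$ depends only on $M$. By Lemma 2 and Pinsker's inequality, the total variation distance between the two laws of the data tends to zero. The parameters are $2t$ apart, which proves the theorem. ∎

**Remark 2.** The proof shows that even the sign of a coefficient of size $t$ cannot be recovered.

**Remark 3.** For missing data, the transition occurs at $s\asymp\log n$. Suppose $s=o(\log n)$. Then a fraction $n^{-o(1)}$ of the rows is complete on any given $2s$ columns. In the proof of Theorem 2, one can use these rows to estimate $E[v\{y-F(u)\}]$ in place of $D$, with $F$ extended as in Section 3. This gives error $\delta n^{o(1)}$ for every link.

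## 6. Analytic links

**Theorem 4.** *Let Assumptions U and N hold, and let $F$ be real analytic on $[-M',M']$. Then*

$$r_n^*=\omega_M(\delta)\,n^{o(1)}.$$

*For every $\gamma>0$, a polynomial-time estimator has error at most $n^\gamma\omega_M(\delta)$ with probability $1-o(1)$, uniformly over (2)–(3).*

Both bounds rest on the fact that, for an analytic link, the zeros of the weight near the interval can be removed.

**Lemma 3.** *Let $F$ be analytic and $0<\gamma<1$. There are $b\in[M/2,M)$ and $h\in(0,M'-M]$ with the following property. Let $\mu$ be the uniform law on $[-b,b]$. Suppose that $G,H$ have degree at most $k$ and*

$$\int|G|\,d\mu=1,\qquad\int|GF-H|\,d\mu\le\varepsilon\le1.$$

*Then there are real polynomials $G_1,H_1$ of degree at most $k$ such that:*

1. *$1\le G_1\le C^k$ on $[-M-h,M+h]$;*
2. *$|G_1F-H_1|\le C^k\varepsilon^{1-\gamma}$ at all complex points within distance $h$ of $[-M,M]$;*
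3. *$\|G_1\|+\|H_1\|\le C^k(\|G\|+\|H\|)$.*

**Proof.** Put $I=[-M,M]$ and $V=GF-H$. Choose $\varrho>1$ such that $F$ is analytic on the closed Bernstein ellipse of $I$ with parameter $\varrho$. By (P2), $|V|\le C^k$ there. The primitive of $V$ vanishing at $0$ is at most $2M\varepsilon$ in modulus on $[-b,b]$.

By the three-circles theorem, this primitive is at most $C^k\varepsilon^{1-\gamma}$ on the Bernstein ellipse of $[-b,b]$ with parameter $\varrho^\gamma$. Choose $b$ close to $M$ and $h<1/3$ small, so that this ellipse contains the $4h$-neighborhood of $I$. Cauchy's estimate gives $|V|\le C^k\varepsilon^{1-\gamma}$ on the $3h$-neighborhood.

Let $\zeta_j$ be the zeros of $G$, and $d_j$ their distances from $I$. By Chebyshev's bound, a monic polynomial of degree $l$ has maximum modulus at least $(h/4)^l$ on any interval of length $h$. Hence some $h'\in[2h,3h]$ satisfies

$$\prod_{d_j\le1}|h'-d_j|\ge(h/4)^k.$$

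Let $\Gamma$ be the curve at distance $h'$ from $I$, and put $B(\zeta)=\prod_{d_j<h'}(\zeta-\zeta_j)$. This polynomial is real, and $|B|\ge(h/4)^k$ on $\Gamma$.

Write $G=BG_1$ and $H=BH_1+S$ with $\deg S<\deg B$. Then $G_1F-H_1=V/B+S/B$. The function $S/B$ is analytic outside $\Gamma$ and vanishes at infinity. Therefore, for $w$ inside $\Gamma$,

$$(G_1F-H_1)(w)=\frac1{2\pi i}\oint_\Gamma\frac{V(\zeta)}{B(\zeta)(\zeta-w)}\,d\zeta.$$

This gives property 2.

The zeros of $G_1$ are at distance at least $h$ from $[-M-h,M+h]$. On this interval $G_1$ has constant sign, and its modulus varies by a factor at most $C^k$. Its maximum modulus there is at least $C^{-k}$, because $\int|G|\,d\mu=1$ and $|B|\le C^k$ on $I$. Multiplying $G_1$ and $H_1$ by a constant of modulus at most $C^k$ gives property 1.

Finally, for bounded $w$,

$$\Big\|\frac{\zeta^j-w^j}{\zeta-w}\Big\|\le\sqrt{j!}\sum_{l\ge1}\frac{|w|^{l-1}}{\sqrt{l!}}\le C\|\zeta^j\|.$$

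Each of the at most $k$ divisions by a linear factor of $B$ thus multiplies the norm by at most $C$. This gives property 3. ∎

**Proof of Theorem 4.** Fix $\gamma\le1/6$.

*Upper bound.* Take the pair given by (P3) for $\omega_M(\delta)$, divide it by $\int G\,d\mu\ge1$, and apply Lemma 3. Theorem 1 then gives error $n^{o(1)}\omega_M(\delta)^{1-\gamma}$. This is at most $n^\gamma\omega_M(\delta)$, since $\omega_M(\delta)\ge n^{-1/2}$.

*Lower bound.* Put $\eta=\delta n^{-\gamma}$ and $t_0=n^{-2\gamma}\omega_M(\eta)$, so that $1/n\le t_0\le M-b$. Let $P^0$ be the law with $\xi\sim\mu$ and $P(y=1\mid\xi)=F(\xi)$. We claim that for every $|t|\le t_0$, some law $P_t$ with $|\xi|\le b$ and $P(y=1\mid\xi)=F(\xi+t)$ is $\eta$-close to $P^0$.

Otherwise, separation gives $G,H$ of degree at most $k$ with $\|G\|+\|H\|\le C$ and

$$\int(GF-H)\,d\mu=0,\qquad G(\xi)F(\xi+t)-H(\xi)\ge\eta\quad\text{for }|\xi|\le b.$$

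Consequently,

$$\eta\le\int|GF(\cdot+t)-H|\,d\mu=\int G\,\{F(\cdot+t)-F\}\,d\mu\le\frac{t_0}a\int|G|\,d\mu.$$

After division by $\int|G|\,d\mu$, the pair satisfies the hypotheses of Lemma 3 with $\varepsilon=2t_0/a$, and has norm at most $Ct_0/\eta$. Hence $\omega_M(\eta)\le C^kt_0^{1-\gamma}\le n^{\gamma+o(1)}t_0$. This contradicts the choice of $t_0$ and proves the claim. By continuity of $F$, after replacing $\eta$ by $2\eta$ we can take the law of $\xi$ under $P_t$ to be piecewise constant in $t$.

In (14), let $v\sim N(0,I_{p-m})$. Put $r=t_0/\sqrt{8\log n}$. Since $p\ge s^2$, the Varshamov–Gilbert argument gives $e^{cs\log p}$ vectors $\Delta$ that are $m$-sparse, have norm $r$, and are at least $r/2$ apart.

Given $v$, put $t=v^T\Delta$. If $|t|\le t_0$, draw $(\xi,y)$ from $P_t$. Otherwise, which has probability at most $2n^{-4}$, let $\xi+t\sim\mu$ and draw $y$ according to (1).

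Condition (2) holds. We have $|\xi|\le M+|t|$, and closeness of the first two moments gives $\operatorname{Var}(\xi\mid v)\ge b^2/4$. Thus, for $b_0\in\mathbb R$ and $b_1\in\mathbb R^{p-m}$,

$$E(b_0\xi+b_1^Tv)^2\ge\max\big\{b^2b_0^2/4,\ (|b_1|_2-2M|b_0|)_+^2\big\}.$$

These bounds imply (3) with $K$ depending only on $M$ and $R$.

By Lemma 2, the Kullback–Leibler divergences are at most $n^{1+o(1)}\eta^2+o(1)=o(s\log p)$. Fano's inequality gives $r_n^*\ge r/5$. By concavity, $t_0\ge n^{-3\gamma}\omega_M(\delta)$. Since $\gamma$ is arbitrary, the theorem follows. ∎

**Remark 4.** Let $\rho_j(F)$ be the error of best uniform rational approximation of degree $j$ on $[-M,M]$. *An analytic link has $r_n^*\le n^{-c}$ for some $c>0$ if and only if $\rho_j(F)\le j^{-c'j}$ for some $c'>0$ and all large $j$.* Necessity follows from $\rho_k(F)\le3\omega_M(\delta)$. For sufficiency, take the best approximant of degree $j=\lfloor c''k\rfloor$, with $c''$ small, and normalize it by $\int|G|\,d\mu=1$. By (P2) its norm is at most $\delta^{-1/2}$. Now apply Lemma 3 and Theorem 4.

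## 7. Explicit rates

**Theorem 5.** *Let Assumptions U and N hold.*

1. *If $F=e^q/(1+e^q)$, where $q$ is a polynomial of degree $d\ge3$ with $q'>0$ on $[-M',M']$, then $r_n^*=\delta^{4/(d+2)}n^{o(1)}$. If $d\le2$, or if $F$ is the standard normal distribution function, then $r_n^*=\delta n^{o(1)}$.*
2. *If $F(u)=1-\exp(-e^u)$, then $\log(1/r_n^*)\asymp\log n\,\log\log\log n/\log\log n$.*
3. *If $F(u)=1/2+\pi^{-1}\arctan u$, then $\log(1/r_n^*)\asymp\log n/\log\log n$.*
4. *Suppose that $F=F_+$ for $u\ge0$ and $F=F_-$ for $u\le0$, where $F_\pm$ are distinct real analytic functions on $[-M',M']$. Then $\log(1/r_n^*)\asymp(\log n)^{1/3}$.*

*In cases 1–3 these orders are attained in polynomial time.*

**Proof.** By Theorems 2–4, it suffices to bound $\omega_{M'}(\eta)$ from above and $\omega=\omega_M(\eta)$ from below, for $1/n\le\eta\le n^{-c}$.

*Upper bounds.* For case 1, use the Padé polynomials of the exponential,

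$$P_j(w)=\sum_{l=0}^j\frac{(2j-l)!\,j!}{(2j)!\,l!\,(j-l)!}\,w^l.$$

Their coefficients are positive and at most $1/l!$, and

$$P_j(-w)e^w-P_j(w)=\frac{(-1)^jw^{2j+1}}{(2j)!}\int_0^1e^{tw}t^j(1-t)^j\,dt.$$

Take $H=P_j(q)$ and $G=P_j(q)+P_j(-q)$. On $[-M',M']$ we have $2\le G\le C$ and $|GF-H|\le C^jj^{-2j}$. Since $\|q^l\|\le C^l\sqrt{(dl)!}$, the pair has norm at most $C^jj^{(d/2-1)_+j}$.

For $d\ge3$, choosing $j\log j\sim\frac2{d+2}\log(1/\eta)$ gives $\omega_{M'}(\eta)\le\eta^{4/(d+2)}n^{o(1)}$. For $d\le2$, take $j=\lfloor k/2\rfloor$. For the probit link, take $G=1$ and the Taylor polynomial of degree $k$, whose coefficients are at most $C^l/\sqrt{l!}$. These last two choices give $\eta n^{o(1)}$, which matches the bound $\omega\ge\eta$.

In cases 2 and 3, take $G=1$ and $H$ of degree $j=\lfloor ck\rfloor$, with $c$ small enough that (P2) gives $\|H\|\le\eta^{-1/2}$. In case 2, $|F|\le1+e^j$ on $|\zeta|\le\log j$, so the Taylor polynomial has error at most $(C/\log j)^j$. In case 3, analyticity on the interval gives a polynomial with error $e^{-cj}$. Theorem 1 applies to all the pairs constructed so far.

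In case 4, write $F=F_1+|u|F_2$ with $F_1,F_2$ analytic. Put $P(u)=\prod_{l=0}^{j-1}(u+e^{-l/\sqrt j})$. Newman [11] proved that

$$\max_{|u|\le1}\Big||u|-u\,\frac{P(u)-P(-u)}{P(u)+P(-u)}\Big|\le3e^{-\sqrt j},\qquad j\ge5.$$

The denominator is at least $2P(0)\ge e^{-j^{3/2}/2}$. Rescale to $[-M',M']$, replace $F_1,F_2$ by polynomials of degree $j$, and normalize the denominator to be at least 1. The error is at most $Ce^{-\sqrt j}$, and the norm is at most $\exp(j^{3/2}/2+Cj\log j)$. Choose $j=\lfloor\log^{2/3}(1/\eta)\rfloor$.

*Lower bounds in cases 1–3.* By (P3) and Lemma 3, there is a pair of degree at most $k$ with $G(0)\ge1$, bounded by $C^k$ on fixed discs, such that

$$|GF-H|\le C^k\omega^{1-\gamma}\ \text{ on }|\zeta|\le h,\qquad\|G\|+\|H\|\le C^k\omega/\eta.$$

We may assume that $C^k\omega^{1-\gamma}$ is small, since otherwise $\log(1/\omega)\le Ck$ and there is nothing to prove. Then $G(0)$, $H(0)$ and $G(0)-H(0)$ are all at least $c$.

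Each link satisfies a first-order differential equation. Substituting $H/G$ and clearing denominators gives, in the three cases, the entire functions

$$W_1=H(G-H)\Big[\frac{H'}H-\frac{(G-H)'}{G-H}-q'\Big],$$

$$W_2=G(G-H)\Big[\frac{G'}G-\frac{(G-H)'}{G-H}-e^\zeta\Big],$$

$$W_3=(1+\zeta^2)(H'G-HG')-G^2/\pi.$$

Each would vanish identically if $H$ were equal to $GF$. Cauchy's estimate therefore gives

$$|W_l|\le C^k\omega^{1-\gamma}\qquad\text{on }|\zeta|\le h/2.\tag{17}$$

By (P1) and Cauchy's estimate,

$$|W_l|\le C^k(\omega/\eta)^2\qquad\text{on }|\zeta|\le\sqrt k.\tag{18}$$

Let $\zeta_j$ be the zeros of $GH(G-H)$. For any $\varrho>0$, the disc $|\zeta-2\varrho|\le\varrho$ contains a point where

$$\sum_j\frac1{|\zeta-\zeta_j|}\le\frac{Ck}\varrho,\qquad\sum_j\log^-|1-\zeta/\zeta_j|\le Ck.\tag{19}$$

Indeed, the averages of the individual terms over the disc are at most $C/\varrho$ and $C$, uniformly in $\zeta_j$, and Markov's inequality applies. At such a point, $|G|$, $|H|$ and $|G-H|$ are at least $C^{-k}$, and their logarithmic derivatives are at most $Ck/\varrho$ in modulus.

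In case 1 with $d\ge3$, take $\varrho=(\log n)^{1/d}$. Then $|q'(\zeta)|\ge c\varrho^{d-1}\gg k/\varrho$, so $|W_1(\zeta)|\ge C^{-k}$. Apply the three-circles theorem with radii $h/2$, $3\varrho$ and $\sqrt k$. By (17) and (18),

$$n^{-o(1)}\le\omega^{(1-\gamma)(1-2/d)}(\omega/\eta)^{4/d}.$$

Since $\gamma$ is arbitrary, $\omega\ge\eta^{4/(d+2)}n^{-o(1)}$.

In case 2, take $\varrho=2\log k$. Then $|e^\zeta|\ge k^2$, so $|W_2(\zeta)|\ge C^{-k}$. The outer circle now has weight $O(\log\log k/\log k)$ in the three-circles theorem, and the bound (18) is at most $n^3$. Hence $\log(1/\omega)\le Ck\log\log k$.

In case 3, $W_3$ is a polynomial, so (P2) extends (17) to $|\zeta|\le2$. There is a circle about $i$, of radius in $[1/4,1/2]$, on which $|G|\ge C^{-k}$. To find it, write $G(\zeta)=G(0)\prod_j(1-\zeta/\zeta_j)$ over the zeros of $G$. Factors with $|\zeta_j|\ge3$ have modulus at least $1/2$. For the other factors, apply Chebyshev's bound to the numbers $|\zeta_j-i|$, as in Lemma 3. On this circle,

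$$\oint\frac{W_3}{(1+\zeta^2)G^2}\,d\zeta=\oint\Big(\frac HG\Big)'d\zeta-\frac1\pi\oint\frac{d\zeta}{1+\zeta^2}=-1.$$

Thus $\log(1/\omega)\le Ck$.

*Lower bound in case 4.* We adapt Newman's integral argument so that it locates the zeros as well as counting them. Take $G,H$ from (P3), and put

$$\varepsilon=\max\{3\omega,e^{-\sqrt{\log n}}\},\qquad\lambda=\log(1/\varepsilon).$$

We may assume $\lambda\ge(\log n)^{1/3}$. Near $0$ we have $|F_+-F_-|\ge c|u|^d$ for some integer $d$. Choose polynomials $p_\pm$ of degree at most $k$ within $\varepsilon$ of $F_\pm$ on $[-M,M]$. Put

$$A=H-p_-G,\qquad B=H-p_+G,\qquad\varrho=\varepsilon^{1/(8d)}.$$

For $\varrho^4\le u\le\varrho$ we have $|A(u)|\ge c\sqrt\varepsilon\,G(u)$ and $|B(u)|\le2\varepsilon G(u)$. The same holds at $-u$ with $A$ and $B$ interchanged. Therefore

$$\int_{\varrho^4}^{\varrho^2}\log\Big|\frac{A(u)B(-u)}{A(-u)B(u)}\Big|\frac{du}u\ge c\lambda^2.$$

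Each zero $\zeta$ of $AB$ contributes $\pm\int\log|(u-\zeta)/(u+\zeta)|\,du/u$ to the left side. By scale invariance, this is at most $C$ in modulus for every $\zeta$. It is at most $C\varrho$ if $|\zeta|>\varrho$.

Since $k\varrho\to0$, one of the two polynomials has at least $c\lambda^2$ zeros in $|\zeta|\le\varrho$. By symmetry, let it be $A$. We have $|A|\le n^2$ on the unit disc. Dividing by the Blaschke factors of these zeros and using the maximum principle gives

$$c\sqrt\varepsilon\le|A(\varrho)|\le n^2(3\varrho)^{c\lambda^2}.$$

Thus $\lambda^3\le C\log n$. In particular $\varepsilon=3\omega$, which completes the proof. ∎
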